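\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[The spectrum of Ramanujan triangle complexes]{An elementary computation of the spectrum of two-dimensional Ramanujan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golubev and Parzanchevski found the Hodge-Laplace spectrum of Ramanujan triangle complexes, with multiplicities, using the classification of the unitary Iwahori-spherical representations of $PGL_3$. We give a short proof that uses no representation theory. The axioms of a projective plane split the space of edge forms into blocks of dimension at most three, one for each vertex eigenfunction, and a remainder on which the Laplacian is expressed by a unitary operator.
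\end{abstract}

\maketitle

\section{Introduction}

A finite regular graph is \emph{Ramanujan} when its nontrivial eigenvalues belong to the spectrum of the tree which covers it. The first infinite families \cite{LPS88,Mar88} were quotients of the Bruhat-Tits tree of $PGL_2$. Replacing the tree by the building of $PGL_d$ leads to \emph{Ramanujan complexes} \cite{CSZ03,Li04,LSV05}, which are defined by a similar condition on the Hecke operators acting on vertices.

A complex also has Laplacians on its higher cells. Golubev and Parzanchevski \cite{GP19} computed their spectra for $d=3$, and used them to establish isoperimetric and pseudo-randomness properties. Here is the short form of their result. The full form, with exact eigenvalues and multiplicities, is Theorem \ref{thm:main}.

\begin{thm}[{\cite[Thm.\ 1.1]{GP19}}]\label{thm:loose}
Let $X$ be a Ramanujan complex of type $\widetilde A_2$, with vertex degree $k_0$ and edge degree $k_1$, and put
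\begin{align*}
\mathfrak S_0&=\bigl[k_0-6\sqrt{k_0-1},\,k_0+3\sqrt{k_0-1}\bigr],\\
\mathfrak S_1&=\bigl[k_1-2\sqrt{k_1-1},\,k_1+2\sqrt{k_1-1}\bigr]\cup[2k_1-1,\,2k_1+8].
\end{align*}
The nontrivial spectra of the Hodge Laplacians $\Delta_0,\Delta_1,\Delta_2$ lie in $\mathfrak S_0$, $\mathfrak S_0\cup\mathfrak S_1$ and $\{0\}\cup\mathfrak S_1$, respectively.
\end{thm}

The proof in \cite{GP19}, which is the only one we know of, realizes the boundary maps in the Iwahori-Hecke algebra and computes them on the principal series. It then goes through the list of unitary Iwahori-spherical representations, relying on \cite{Cas80,Tad86,KLW10}.

In this paper we prove both forms of the theorem by linear algebra. A function on vertices gives three functions on edges: its value at the origin, its value at the terminus, and its sum over the vertices which complete the edge to a triangle. For an eigenfunction of the Hecke operator these three span an invariant space, on which the Laplacian is an explicit $3\times3$ matrix. On the orthogonal complement of all these spaces, the operator which rotates an edge inside its triangles is $\sqrt q$ times a unitary, where $q=k_1-1$. This accounts for the whole spectrum. We also prove the bound on the spectrum of the building that is needed, so the argument does not rest on any earlier spectral result.

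Several of the ideas have precedents. The origin and terminus maps are used in Bass's proof of Ihara's formula \cite{Bas92}, and our decomposition is a two-dimensional analogue of the block decomposition of the non-backtracking operator by Lubetzky and Peres \cite{LP16}. The estimate on the complement is in the spirit of Garland's local method \cite{Gar73}. The closest works in dimension two are those of Kang and Li \cite{KL14} and of Kang and Wang \cite{KW26}, who prove the zeta identity for $PGL_3$ by local operator identities. Their subject is the determinants of the geodesic edge and chamber operators, rather than the Hodge spectrum. Finally, the spectrum of the Hecke operator on the building is known \cite{CM94,LSV05}. Our bound for it uses a factorization of the Hecke polynomial of the kind found by Andrianov \cite{And77} and, for $GL_n$, by Gritsenko \cite{Gri90}.

We use the standard definition of a Ramanujan complex. The definition in \cite{GP19} is worded differently and is stated there to be equivalent; see Remarks \ref{rem:def} and \ref{rem:laplace}.

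\section{Complexes and buildings}

\subsection{Bruhat-Tits buildings}

Let $F$ be a nonarchimedean local field, with integers $\OO$, uniformizer $\pi$ and residue field $\mathbb F_q$. The building $\B$ of $PGL_3(F)$ is a connected triangle complex, whose vertices are the homothety classes $[\Lambda]$ of $\OO$-lattices in $F^3$. There is a directed edge $[\Lambda]\to[\Lambda']$ whenever $\Lambda'\subset\Lambda$ has index $q$, and the triangles are the cycles $x\to y\to z\to x$. We write $xy$ for an edge and $xyz$ for a triangle, always listing the vertices in the direction of the arrows. The \emph{type} $\tau([g\OO^3])=\ord_\pi\det g\in\mathbb Z/3\mathbb Z$ increases by one along each edge.

The in-neighbors $x$ of $y=[\Lambda]$ correspond to the lines in $\Lambda/\pi\Lambda\cong\mathbb F_q^3$, and the out-neighbors $z$ to the planes. The triple $xyz$ is a triangle when the line lies in the plane. Thus:
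\begin{itemize}
\item[(P)] \emph{The in-neighbors and the out-neighbors of a vertex $y$ are the points and lines of a projective plane of order $q$, in which $x$ is incident to $z$ if and only if $xyz$ is a triangle.}
\end{itemize}
We write
\[
k=q+1,\qquad m=q^2+q+1=k^2-q,
\]
so that the vertex and edge degrees are $k_0=2m$ and $k_1=k$.

Let $\Gamma\le PGL_3(F)$ be a torsion-free cocompact lattice. It preserves the directions of edges, and acts freely on cells since their stabilizers are compact. The quotient $X=\Gamma\backslash\B$ is finite. If it has $n$ vertices then it has $nm$ edges.

\subsection{Simplicial Hodge theory}

The arrows orient all edges and triangles, so an $i$-form is just a complex function on $i$-cells. The space $\Omega^i(X)$ consists of the $\Gamma$-invariant $i$-forms on $\B$, with the inner product given by summing over one cell from each orbit. The coboundary maps are
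\[
(\delta_1f)(xy)=f(y)-f(x),\qquad(\delta_2g)(xyz)=g(xy)+g(yz)+g(zx).
\]
They satisfy $\delta_2\delta_1=0$, and we put $B^1=\operatorname{im}\delta_1$. The upper Laplacians are $\Delta_0^+=\delta_1^*\delta_1$ and $\Delta_1^+=\delta_2^*\delta_2$. The full ones are $\Delta_0=\Delta_0^+$, $\Delta_1=\Delta_1^++\delta_1\delta_1^*$ and $\Delta_2=\delta_2\delta_2^*$. (In \cite{GP19} the all-ones matrix is added to $\Delta_0$, which affects only the constant function.) The \emph{Hecke operator} is
\[
(Af)(x)=\sum_{y:\,x\to y}f(y).
\]

These operators, and those of \S\ref{sec:local}, are $\Gamma$-equivariant finite sums on $\B$. They act both on the forms on $X$ and on the square-summable forms on $\B$. As $\Gamma$ acts freely, in both cases the adjoint is given by the transposed matrix on $\B$. An identity checked on $\B$ therefore holds in both settings.

\subsection{Trivial spectrum}

A form is \emph{trivial} if its value on a cell depends only on the types of the vertices. The \emph{nontrivial spectrum} of an operator is its spectrum on the orthogonal complement of the trivial forms. We call $X$ \emph{tripartite} if $\Gamma$ preserves $\tau$, and set
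\[
c=3\ \text{ if $X$ is tripartite},\qquad c=1\ \text{ otherwise}.
\]
The trivial $0$-forms on $X$ are spanned by the $c$ functions $\omega^{\tau}$ with $\omega^c=1$, and $A\omega^\tau=m\omega\cdot\omega^\tau$. The trivial $1$-forms are spanned by the forms $xy\mapsto\omega^{\tau(x)}$ for the same $\omega$, and the trivial $2$-forms are the constants.

\subsection{Ramanujan complexes}

\begin{defn}[\cite{CSZ03,Li04,LSV05}]\label{def:ram}
The complex $X$ is \emph{Ramanujan} if every nontrivial eigenvalue of $A$ on $X$ belongs to the spectrum of $A$ on $L^2(\B)$.
\end{defn}

For $\lambda\le 9k_1^2/4$ write $\lambda_\pm=\frac{3k_1}2\pm\sqrt{\bigl(\frac{3k_1}2\bigr)^2-\lambda}$, and define
\begin{gather*}
\I=\bigl[k_1-2\sqrt q,\,k_1+2\sqrt q\bigr],\\
\I_-=\Bigl[\tfrac{3k_1}2-\sqrt{\bigl(\tfrac{k_1}2\bigr)^2+8q},\ k_1+1\Bigr],\qquad
\I_+=\Bigl[2k_1-1,\ \tfrac{3k_1}2+\sqrt{\bigl(\tfrac{k_1}2\bigr)^2+8q}\Bigr].
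\end{gather*}

\begin{thm}[{\cite[Thm.\ 2.3]{GP19}}]\label{thm:main}
Let $X$ be a Ramanujan quotient of $\B$ with $n$ vertices.
\begin{enumerate}
\item The trivial eigenvalues of $\Delta_0^+$ are $0$, once, and $\frac{3k_0}2$, with multiplicity $c-1$. The $n-c$ nontrivial ones lie in $[k_0-6q,k_0+3q]$.
\item Counted with multiplicity, the spectrum of $\Delta_1^+$ consists of
\begin{enumerate}
\item the trivial eigenvalue $3k_1$, and $c-1$ trivial zeros, which come from $B^1$;
\item $n-c$ nontrivial zeros, which come from $B^1$;
\item the pair $\lambda_-\in\I_-$, $\lambda_+\in\I_+$, for each of the $n-c$ nontrivial eigenvalues $\lambda$ of $\Delta_0^+$;
\item $n(q^2+q-2)+2c$ further eigenvalues, all in $\I$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:def}
In \cite{GP19} the definition is phrased in terms of the spectra of the Laplacians, with the statement that for $\widetilde A_2$ it agrees with the earlier definitions. The hypothesis used in the proof there is that every Iwahori-spherical constituent of $L^2(\Gamma\backslash PGL_3(F))$ is tempered or finite-dimensional. That hypothesis implies Definition \ref{def:ram}, and is in fact equivalent to it \cite{LSV05,KLW10,Fir16}. Remark \ref{rem:laplace} describes what follows from the Laplacian condition alone.
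\end{rem}

\section{Computation of the Laplace spectrum}

\subsection{Local identities}\label{sec:local}

For a $0$-form $f$ and a $1$-form $g$, define the $1$-forms
\[
(Sf)(xy)=f(x),\quad(Tf)(xy)=f(y),\quad(Uf)(xy)=\sum_zf(z),\quad(Ng)(xy)=\sum_zg(yz),
\]
where $z$ runs over the $k$ vertices for which $xyz$ is a triangle. Then $(N^*g)(xy)=\sum_zg(zx)$, while $S^*g$ and $T^*g$ sum $g$ over the edges leaving and entering a vertex, respectively. It is immediate that
\begin{equation}\label{eq:basic}
S^*S=T^*T=m,\qquad S^*T=A,\qquad\delta_1=T-S,
\end{equation}
and
\begin{equation}\label{eq:lap}
\Delta_0^+=2m-A-A^*,\qquad\Delta_1^+=k+N+N^*.
\end{equation}

\begin{prop}\label{prop:local}
The following identities hold:
\begin{gather}
NN^*=q+TT^*,\qquad N^*N=q+SS^*,\label{eq:plane}\\
\begin{aligned}
NS&=kT,&\qquad NT&=U,&\qquad NU&=qS+TA^*,\\
N^*S&=U,& N^*T&=kS,& N^*U&=SA+qT,
\end{aligned}\label{eq:action}\\
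S^*U=kA^*,\qquad T^*U=kA,\qquad U^*U=qm+AA^*=qm+A^*A.\label{eq:gram}
\end{gather}
In particular, $A$ is normal.
\end{prop}

\begin{proof}
The value $(NN^*g)(xy)$ is the sum of $g(x'y)$ over the pairs $(z,x')$ for which both $xyz$ and $x'yz$ are triangles. Apply (P) at $y$. A point lies on $q+1$ lines and two points lie on one line, so $x'=x$ occurs $q+1$ times and every other in-neighbor of $y$ occurs once. The sum is therefore $q\,g(xy)+(T^*g)(y)$. The second identity in \eqref{eq:plane} is the dual count at $x$.

The first two columns of \eqref{eq:action} restate the definitions. The third follows from \eqref{eq:plane} and \eqref{eq:basic}, since $NU=NN^*S$ and $N^*U=N^*NT$.

Finally, $S^*U=(NS)^*S=kA^*$ and $T^*U=(N^*T)^*T=kA$. The two expressions for $U^*U$ come from applying \eqref{eq:plane} to $U^*U=S^*NN^*S$ and to $U^*U=T^*N^*NT$.
\end{proof}

\subsection{Decomposition of the edge forms}

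Here $X$ need not be Ramanujan. Since $A$ is normal, $\Omega^0(X)$ has an orthonormal basis $\mathcal F$ of $A$-eigenfunctions which includes multiples of the $c$ trivial functions $\omega^\tau$. If $f\in\mathcal F$ and $Af=af$, then $A^*f=\bar af$, and by \eqref{eq:lap}
\begin{equation}\label{eq:lambda}
\Delta_0^+f=\lambda f,\qquad\lambda=2m-a-\bar a.
\end{equation}
We attach to $f$ a space and a polynomial,
\[
V_f=\operatorname{span}\{Sf,Tf,Uf\},\qquad P_a(w)=w^3-aw^2+q\bar aw-q^3,
\]
and denote by $R$ the orthogonal complement of $\sum_{f\in\mathcal F}V_f$ in $\Omega^1(X)$.

\begin{prop}\label{prop:blocks}
The decomposition $\Omega^1(X)=R\oplus\bigoplus_{f\in\mathcal F}V_f$ is orthogonal and $\Delta_1^+$-invariant. Moreover:
\begin{enumerate}
\item The spectrum of $\Delta_1^+$ on $R$ lies in $\I$.
\item If $f$ is a multiple of $\omega^\tau$, then $V_f$ is the line spanned by $Sf$. On it $\Delta_1^+=3k$ if $\omega=1$, and otherwise $V_f\subseteq B^1$ and $\Delta_1^+=0$.
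\item If $f$ is nontrivial, then $0\ne\delta_1f\in V_f$, and one of the following holds:
\begin{enumerate}
\item $\dim V_f=3$, and the eigenvalues of $\Delta_1^+$ on $V_f$ are $0,\lambda_-,\lambda_+$;
\item $\dim V_f=2$, the eigenvalues are $0$ and one of $\lambda_\pm$, and $P_a$ has two roots of different absolute values.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:gram}, $Y^*Z$ is a polynomial in $A$ and $A^*$ for all $Y,Z\in\{S,T,U\}$. Hence the spaces $V_f$ are mutually orthogonal. With $s=Sf$, $t=Tf$ and $u=Uf$, the identities \eqref{eq:action} read
\begin{equation}\label{eq:stu}
\begin{aligned}
Ns&=kt,&\qquad Nt&=u,&\qquad Nu&=qs+\bar at,\\
N^*s&=u,& N^*t&=ks,& N^*u&=as+qt.
\end{aligned}
\end{equation}
Thus each $V_f$ is invariant under $N$ and $N^*$. So is $R$, and invariance under $\Delta_1^+$ follows from \eqref{eq:lap}.

(1) The space $R$ is orthogonal to the image of $S$, so $S^*$ vanishes on it, and \eqref{eq:plane} gives $N^*N=q$ on $R$. Hence $N/\sqrt q$ is unitary on $R$, and $\Delta_1^+-k=N+N^*$ has norm at most $2\sqrt q$ there.

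(2) Here $t=\omega s$ and $u=k\omega^2s$, so that $\Delta_1^+s=k(1+\omega+\omega^2)s$ and $\delta_1f=(\omega-1)s$.

(3) First, $s$ and $t$ are independent. Indeed $s\neq0$, and if $t=\omega s$ for some scalar $\omega$, then $f(y)=\omega f(x)$ for every edge $xy$. Going around a triangle gives $\omega^3=1$, and as $\B$ is connected, $f$ is a multiple of $\omega^\tau$, contrary to assumption. In particular $\delta_1f=t-s$ is a nonzero vector of $V_f$, and it is killed by $\Delta_1^+$.

By \eqref{eq:stu}, the surjection $\mathbb C^3\to V_f$ which sends the standard basis to $s,t,u$ intertwines $\Delta_1^+$ with the matrix
\[
M=\begin{pmatrix}k&k&q+a\\k&k&q+\bar a\\1&1&k\end{pmatrix}.
\]
This matrix has trace $3k$ and determinant $0$, and its principal $2\times2$ minors add up to $2(k^2-q)-a-\bar a=\lambda$. Therefore
\[
\det(w-M)=w(w^2-3kw+\lambda)=w(w-\lambda_-)(w-\lambda_+).
\]
The characteristic polynomial of $\Delta_1^+$ on $V_f$ divides this one and vanishes at $0$. This gives the eigenvalues in both cases.

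Suppose now that $\dim V_f=2$, say $u=\alpha s+\beta t$. Apply $N$ and $N^*$ to this relation, using \eqref{eq:stu}, and compare the coefficients of $s$ and $t$. The result is
\[
\alpha\beta=q,\qquad\bar a=\beta^2+k\alpha,\qquad a=\alpha^2+k\beta.
\]
Since $k=q+1$, these equations give $P_a(w)=(w-\alpha^2)(w-\beta)(w-q\beta)$. As $\beta\ne0$, the roots $\beta$ and $q\beta$ have different absolute values.
\end{proof}

\subsection{The Hecke operator on the building}

The following fact is well known \cite{CM94,LSV05}. We include a direct proof.

\begin{prop}\label{prop:building}
If $a$ belongs to the spectrum of $A$ on $L^2(\B)$, then all the roots of $P_a$ have absolute value $q$, and $-3q\le a+\bar a\le6q$.
\end{prop}

\begin{proof}
Every vertex has the form $[b\OO^3]$ with $b$ upper triangular, and we write $f(b)$ for the value of $f$ there. The vector $h=(\ord_\pi b_{ii})_i\in\mathbb Z^3/\mathbb Z(1,1,1)$ depends only on the vertex. Let $\xi,\eta,\zeta$ range over representatives of $\OO/\pi\OO$. Listing the planes and lines of $\mathbb F_q^3$, we see that the out-neighbors of $[b\OO^3]$ are the vertices $[bg\OO^3]$ with $g$ in one of
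\[
G_1=\Bigl\{\sm{\pi&\xi&\eta\\0&1&0\\0&0&1}\Bigr\},\qquad
G_2=\Bigl\{\sm{1&0&0\\0&\pi&\zeta\\0&0&1}\Bigr\},\qquad
G_3=\Bigl\{\sm{1&0&0\\0&1&0\\0&0&\pi}\Bigr\},
\]
and the in-neighbors are those with $g$ in one of
\[
G_1'=\Bigl\{\sm{1&0&0\\0&\pi&0\\0&0&\pi}\Bigr\},\qquad
G_2'=\Bigl\{\sm{\pi&\xi&0\\0&1&0\\0&0&\pi}\Bigr\},\qquad
G_3'=\Bigl\{\sm{\pi&0&\eta\\0&\pi&\zeta\\0&0&1}\Bigr\}.
\]
A step in $G_i$ adds the $i$-th unit vector to $h$, and a step in $G_i'$ subtracts it. Sorting the edges by the change in $h$ thus gives $A=A_1+A_2+A_3$, with
\[
(A_if)(b)=\sum_{g\in G_i}f(bg),\qquad(A_i^*f)(b)=\sum_{g\in G_i'}f(bg).
\]
The $0/1$ matrix $A_i$ has row sums $q^{3-i}$ and column sums $q^{i-1}$, so $\|A_i\|\le q$ by Cauchy-Schwarz.

The products of matrices from $G_1\times G_2$, $G_1\times G_3$ and $G_2\times G_3$ are, respectively,
\[
\sm{\pi&\pi\xi&\xi\zeta+\eta\\0&\pi&\zeta\\0&0&1},\qquad
\sm{\pi&\xi&\pi\eta\\0&1&0\\0&0&\pi},\qquad
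\sm{1&0&0\\0&\pi&\pi\zeta\\0&0&\pi}.
\]
Column operations over $\OO$, which do not change the lattice, reduce them to the elements of $G_3'$, $G_2'$ and $G_1'$, each element occurring $q$ times. Hence
\[
A_1A_2=qA_3^*,\qquad A_1A_3=qA_2^*,\qquad A_2A_3=qA_1^*.
\]
Also $A_3^*A_3=q^2$, because $A_3$ has a single $1$ in each row and $q^2$ in each column. So $A_1A_2A_3=q^3$, and altogether
\[
(w-A_1)(w-A_2)(w-A_3)=w^3-w^2A+qwA^*-q^3.
\]

For $|w|>q$ the left side is invertible. Since $A$ is normal, the spectrum of the right side is $\{P_a(w):a\in\Spec A\}$. Thus for $a\in\Spec A$ no root of $P_a$ exceeds $q$ in absolute value. The product of the roots is $q^3$, so they are $qz_1,qz_2,qz_3$ with $|z_i|=1$ and $z_1z_2z_3=1$. Then $a=q(z_1+z_2+z_3)$, and
\[
a+\bar a+3q=q\,|1+z_1+z_1z_2|^2\in[0,9q].\qedhere
\]
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
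For trivial $f\in\mathcal F$ we have $a=m\omega$, so \eqref{eq:lambda} gives $\lambda=0$ if $\omega=1$, and $\lambda=3m=\frac{3k_0}2$ otherwise. For nontrivial $f$, Proposition \ref{prop:building} applies to $a$, and gives $\lambda\in[k_0-6q,k_0+3q]$. This proves (1). It also shows that
\[
\bigl(\tfrac{3k}2\bigr)^2-\lambda=\bigl(\tfrac k2\bigr)^2+2q+a+\bar a\in\Bigl[\bigl(\tfrac{q-1}2\bigr)^2,\ \bigl(\tfrac k2\bigr)^2+8q\Bigr],
\]
that is, $\lambda_\pm\in\I_\pm$.

The trivial $1$-forms are spanned by the $Sf$ with $f$ trivial, so (2a) is Proposition \ref{prop:blocks}(2). For nontrivial $f$ all the roots of $P_a$ have the same absolute value, which rules out case (3b) of Proposition \ref{prop:blocks}. Each of these $n-c$ spaces $V_f$ therefore contributes a zero, with eigenform $\delta_1f$, and the pair $\lambda_\pm$. This gives (2b) and (2c). The remaining eigenvalues are those on $R$. They lie in $\I$, and their number is
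\[
\dim R=nm-c-3(n-c)=n(q^2+q-2)+2c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loose}]
As $q\le\sqrt{k_0-1}$, the claim for $\Delta_0$ follows from Theorem \ref{thm:main}(1). The number $(k/2)^2+8q$ is at most $(k/2+2\sqrt q)^2$, because $k\ge2\sqrt q$, and it is at most $(k/2+8)^2$. Hence $\I_-\subseteq\I$ and $\I_+\subseteq[2k-1,2k+8]$, so that $\I\cup\I_-\cup\I_+\subseteq\mathfrak S_1$.

The operator $\delta_1\delta_1^*$ multiplies $\delta_1f$ by $\lambda$ and vanishes on $(B^1)^\perp$. So the nontrivial spectrum of $\Delta_1$ is that of $\Delta_1^+$, with the zeros in (2b) replaced by the numbers $\lambda\in\mathfrak S_0$.

Finally, $\delta_2$ takes trivial forms to trivial forms, so $\delta_2^*$ preserves orthogonality to the trivial forms. It also takes an eigenform of $\Delta_2$ with eigenvalue $\mu\ne0$ to an eigenform of $\Delta_1^+$ with eigenvalue $\mu$. Every nonzero nontrivial eigenvalue of $\Delta_2$ thus lies in $\mathfrak S_1$.
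\end{proof}

\begin{rem}\label{rem:laplace}
Assume only that the nontrivial spectrum of $\Delta_0^+$ on $X$ lies in its spectrum on $L^2(\B)$. By \eqref{eq:lap}, Proposition \ref{prop:building} and the normality of $A$, the latter is contained in $[k_0-6q,k_0+3q]$. The two proofs above then remain valid, except for the exclusion of case (3b).

So Theorem \ref{thm:loose} holds as stated, and so do parts (1), (2a), (2b) and all the interval bounds of Theorem \ref{thm:main}. If case (3b) occurs for $r$ members of $\mathcal F$, then each of them contributes only one of $\lambda_\pm$ to (2c), and the count in (2d) grows by $r$. We do not know whether conditions on the Laplace spectra alone force $r=0$. As in \cite{GP19}, it is the standard Ramanujan condition that is used for this step.
\end{rem}

\end{document}
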